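# Optimal Eigenspace Estimation and Confidence Bands from Graph Laplacians

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study estimation and uniform inference for the eigenfunctions of a weighted Laplacian, given $n$ samples from a density of smoothness $s>2$ on an unknown smooth manifold of dimension $d\ge3$. We show that a fixed linear combination of the spectral projectors of finitely many ordinary graph Laplacians yields an eigenspace estimator with error $n^{-(s+1)/(2s+d)}$ in $L^q$, $q<\infty$, and $(\log n/n)^{(s+1)/(2s+d)}$ in supremum norm. Both rates are minimax optimal, even among estimators that know the manifold. In this range of $s$ and $d$, this settles the eigenfunction part of two open problems of Chaubet and Divol. We then construct an asymptotically exact simultaneous confidence band whose width is within a logarithmic factor of the optimal supremum-norm rate.

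## 1 Introduction

Laplacian eigenmaps (Belkin and Niyogi, 2003) and diffusion maps (Coifman and Lafon, 2006) describe a point cloud by the leading eigenvectors of a graph Laplacian. When the points are drawn from a density $\rho$ on a $d$-dimensional manifold $M$, these vectors approximate eigenfunctions of
$$L_\rho=-\Delta-\alpha\,\nabla\log\rho\cdot\nabla ,\tag{1}$$
where $\alpha$ is determined by the normalization of the graph. The methods use only pairwise distances, so $M$ need not be known.

Chaubet and Divol (2025) determined how well the eigenspaces of (1) can be estimated when $M$ is known. For densities of smoothness $s\geq 2$ and $d\ge3$, the minimax rate in $L^q$, $2\le q<\infty$, is $n^{-(s+1)/(2s+d)}$. Their estimator solves an eigenvalue problem on $M$ with an estimated density, and their work leaves three questions. First, they conjecture that the rate is unchanged when $M$ is smooth but unknown. Second, they ask whether graph Laplacians can reach the minimax rate, in particular for $s>2$ and for the $L^2$ loss. Third, their supremum-norm bound loses an arbitrarily small power of $n$, so the exact uniform rate is undetermined even on a known manifold.

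Our contributions are as follows.

**(I) Minimax rates from graph Laplacians.** We compute the usual diffusion-map projector at bandwidths $h,2h,\dots,kh$ and combine the results with fixed weights. For every $s>2$, $d\ge3$ and $\alpha$, the resulting eigenspace converges at rate $n^{-(s+1)/(2s+d)}$ in $L^q$ and $(\log n/n)^{(s+1)/(2s+d)}$ in supremum norm (Corollary 2). For $\alpha\ne0$ we prove matching lower bounds (Theorem 3). The estimator never estimates $M$ or its tangent spaces, and eigenvalues may be multiple.

**(II) Simultaneous confidence band.** We give a bootstrap band for eigenfunctions that is asymptotically exact, uniformly over the model, and has optimal width up to a power of $\log n$ (Theorem 5).

The method comes from the analysis of kernel gradient flow by Cheng, Chen and Lin (2026). They compare an empirical operator with its population version through a contour integral, and control the linear term by embedding a Hilbert space into a space of bounded functions. A second-order representation then leads to a Gaussian approximation. In their problem the kernel is fixed. Here it shrinks with $n$, and a graph has a bias of order $h^2$ even for very smooth densities. The main new step is a stability estimate in two norms (Theorem A.1), which controls both the extrapolated bias and the variance at the exact smoothness of $\rho$.

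### 1.1 Related works

Spectral convergence rates for graph Laplacians were obtained by García Trillos, Gerlach, Hein and Slepčev (2020), Wormell and Reich (2021), Calder and García Trillos (2022), and Cheng and Wu (2022). Uniform bounds appear in Dunson, Wu and Wu (2021) and Calder, García Trillos and Lewicka (2022). García Trillos, Li and Venkatraman (2025) proved the rate $n^{-2/(d+4)}$, up to logarithms, for the unnormalized Laplacian, and showed that it is essentially minimax in $H^1$ for twice differentiable densities. Our exponent exceeds $3/(d+4)$ for every $s>2$ and tends to $1/2$ as $s\to\infty$. Recent related work includes Divol (2026) on spectral stability and Chen and Li (2026) on unions of manifolds.

On the distributional side, Li, García Trillos, Li and Suchan (2025) proved central limit theorems for eigenvalues centered at their means. Bae and Polonik (2026) derived first-order spectral expansions for normalized graph Laplacians, which are related to our Theorem 4. We know of no earlier confidence band for the limiting eigenfunctions.

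Several tools below are borrowed. Extrapolation in a discretization parameter is classical (Marchuk and Shaidurov, 1983), as is its use for kernel estimators (Schucany and Sommers, 1977). Viewing the graph as an operator on $C(M)$ follows von Luxburg, Belkin and Bousquet (2008). Operator perturbation in smooth function spaces is used by Wormell and Reich (2021), and contour integrals with negative norms by Chaubet and Divol (2025). The Gaussian approximation results are those of Chernozhukov and coauthors (2017, 2022).

## 2 Background

### 2.1 The estimation problem

Let $M\subset\mathbb R^D$ be a compact connected $C^\infty$ submanifold without boundary, of dimension $d\ge3$, with volume measure $dx$. We write $\|\cdot\|_q$ for the norm of $L^q(dx)$. We write $|\cdot|_t$, $t\in\mathbb R$, for the norm of the Hölder–Zygmund space $\mathscr C^t=B^t_{\infty,\infty}(M)$, which is the Hölder space when $t>0$ is not an integer.

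We observe i.i.d. points $x_1,\dots,x_n$ with law $P=\rho\,dx$ and empirical measure $P_n$. Fix $\alpha\in\mathbb R$ and a bounded open interval $I$. The operator $L=L_\rho$ is self-adjoint in $L^2(\rho^\alpha dx)$. Let $\Pi=\Pi_\rho$ be its spectral projector for $I$, with range $E=E_\rho$.

**Assumption 1 (Density class).** For some $s>2$ and $b\ge1$, the density belongs to the class $\mathcal P(b)$ defined by three conditions: $|\rho|_s\le b$, $\rho\ge1/b$, and both endpoints of $I$ are at distance at least $1/b$ from the spectrum of $L_\rho$.

The loss is the gap between subspaces,
$$\Theta_q(E,F)=\max\Big\{\sup_{u\in E,\,\|u\|_q\le1}\ \inf_{v\in F}\|u-v\|_q,\ \sup_{v\in F,\,\|v\|_q\le1}\ \inf_{u\in E}\|u-v\|_q\Big\}\le1 .$$

### 2.2 Graph Laplacians

**Assumption 2 (Kernel).** The function $\eta\in C_c^\infty([0,\infty))$ is nonnegative, $\eta(0)>0$, $\int_{\mathbb R^d}\eta(|v|^2)dv=1$, and $\int_{\mathbb R^d}v_1^2\eta(|v|^2)dv=2$.

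Put $w_h(x,y)=h^{-d}\eta(|x-y|^2/h^2)$, using the Euclidean distance of $\mathbb R^D$, and $K_h\mu=\int w_h(\cdot,y)\mu(dy)$. We identify densities with measures. For a positive measure $\mu$ and $\beta=\alpha/2-1$, define
$$p_\mu=K_h\mu,\quad \sigma_\mu=p_\mu^\beta\mu,\quad m_\mu=K_h\sigma_\mu,\quad Q_\mu f=\frac{K_h(f\sigma_\mu)}{m_\mu},\quad L_{h,\mu}=\frac{1-Q_\mu}{h^2},$$
with the convention $0/0=0$. The operator $L_{h,\mu}$ is symmetric with respect to the measure $m_\mu\sigma_\mu$. Let $\Pi_{h,\mu}$ be its spectral projector for $I$.

For $\mu=P_n$, the restriction of $L_{h,\mu}$ to the sample is the standard diffusion-map Laplacian. Its eigenvectors extend beyond the sample by the formula $u=Q_\mu u/(1-h^2\lambda)$. Thus $\Pi_{h,P_n}$ is computed from an $n\times n$ matrix.

**Assumption 3 (Bandwidth).** For some $c_0>0$, we have $h\le n^{-c_0}$ and $nh^{d+4}\ge n^{c_0}$.

### 2.3 The extrapolated estimator

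Fix an integer $k>(s+1)/2$. Let $c_1,\dots,c_k$ solve the Vandermonde system
$$\sum_{l=1}^k c_l=1,\qquad \sum_{l=1}^k c_l\,l^{2j}=0\quad(1\le j<k).\tag{2}$$

**Definition (Extrapolated projector and eigenspace).** Set
$$\widehat\Pi_\mu=\sum_{l=1}^k c_l\,\Pi_{lh,\mu},\qquad \widehat\Pi=\widehat\Pi_{P_n}.$$
The estimator $\widehat E$ is the sum of the generalized eigenspaces of the finite-rank operator $\widehat\Pi$ for its eigenvalues in the disc $|\zeta-1|<1/2$.

For $2<s<3$, for example, one can take $\widehat\Pi=\frac43\Pi_{h,P_n}-\frac13\Pi_{2h,P_n}$.

Throughout, $n$ is large, and $\omega_n=h^{1-d/2}n^{-1/2}$. Constants $c,C$ may depend on $M,\eta,\alpha,I,s,b,k,c_0$ and other fixed parameters of a statement, but not on $n$, $h$ or $\rho\in\mathcal P(b)$.

## 3 Exact Convergence Rate of the Eigenspace Error

This section gives the upper bounds, shows that they cannot be improved, and states the expansion from which they follow.

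**Theorem 1 (Upper bound).** *Under Assumptions 1–3, for every $q\in[1,\infty)$,*
$$\mathbb E\,\Theta_q(\widehat E,E)\le C(h^{s+1}+\omega_n),\qquad \mathbb E\,\Theta_\infty(\widehat E,E)\le C\big(h^{s+1}+\omega_n\sqrt{\log n}\big).$$
*The first bound also holds for the gap defined with the norm of $L^q(P_n)$.*

The proof is in Appendix A. Since $s>2$, both bandwidths in the next statement satisfy Assumption 3.

**Corollary 2 (Best rates).** *The choices $h=n^{-1/(2s+d)}$ and $h=(\log n/n)^{1/(2s+d)}$ give, respectively,*
$$\sup_{\rho\in\mathcal P(b)}\mathbb E\,\Theta_q(\widehat E,E)\le Cn^{-\frac{s+1}{2s+d}},\qquad \sup_{\rho\in\mathcal P(b)}\mathbb E\,\Theta_\infty(\widehat E,E)\le C\Big(\frac{\log n}{n}\Big)^{\frac{s+1}{2s+d}}.$$

**Theorem 3 (Minimax lower bound).** *Let $\alpha\neq0$. Suppose that $\mathcal P(b/2)$ contains a density for which $I$ contains a positive eigenvalue. Then for $q\in[1,\infty)$,*
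$$\inf_{F}\sup_{\rho\in\mathcal P(b)}\mathbb E\,\Theta_q(F,E_\rho)\ge cn^{-\frac{s+1}{2s+d}},\qquad \inf_{F}\sup_{\rho\in\mathcal P(b)}\mathbb E\,\Theta_\infty(F,E_\rho)\ge c\Big(\frac{\log n}{n}\Big)^{\frac{s+1}{2s+d}},$$
*where $F$ ranges over all subspace estimators, including those that use $M$.*

The proof is in Appendix B. For finite $q\geq2$, the rate is due to Chaubet and Divol (2025), who use a closely related loss. We include that case because the same construction gives it.

The last result of this section allows random weights, which the bootstrap will need.

**Theorem 4 (Second-order representation).** *Let Assumptions 1–3 hold and $|f|_{s+1}\le1$. There is a deterministic function $\Psi$ on $M\times M$ with*
$$\int\Psi(x,\cdot)\,dP=0,\qquad \int\Psi(x,\cdot)^2dP\le Ch^{2-d},\qquad |\Psi|\le Ch^{-1-d}\tag{3}$$
*for which the following holds. Let $W_i\in[\frac12,\frac32]$ be i.i.d. with mean one, independent of the sample. Put $\mu_n=n^{-1}\sum_iW_i\delta_{x_i}$ and $\Phi_n=n^{-1}\sum_iW_i\Psi(\cdot,x_i)$. With probability $1-O(n^{-10})$,*
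$$\|\widehat\Pi_{\mu_n}f-\Pi f-\Phi_n\|_\infty\le C\Big(h^{s+1}+\frac{\log n}{nh^{d+1}}\Big),\qquad \|\Phi_n\|_\infty+h\|\nabla\Phi_n\|_\infty\le C\omega_n\sqrt{\log n}.\tag{4}$$

By Assumption 3, $\log n/(nh^{d+1})\le\omega_nn^{-c}$.

## 4 Inference for Laplacian Eigenfunctions

An eigenfunction is determined only up to scale, or up to a change of basis when its eigenvalue is multiple. To obtain a definite target, fix a smooth function $f$ on $\mathbb R^D$ and let $g=\Pi f$. If $I$ contains a single eigenvalue, $g$ is an eigenfunction, and $f$ selects its sign, scale and direction in $E$.

### 4.1 Bootstrap quantities

Let $\hat g=\widehat\Pi f$. Draw independent uniform signs $\varepsilon_i\in\{\pm1\}$, and recompute the estimator with vertex weights $1+\varepsilon_i/2$:
$$\mu^*=\frac1n\sum_i\Big(1+\frac{\varepsilon_i}2\Big)\delta_{x_i},\qquad \hat g^*=\widehat\Pi_{\mu^*}f,\qquad T^*=2\max_{i\le n}|\hat g^*(x_i)-\hat g(x_i)|.$$
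For $\vartheta\in(0,1)$, let $\hat c$ be the $(1-\vartheta)$-quantile of $T^*$ given the sample. None of these steps uses $M$.

### 4.2 Simultaneous confidence band

**Theorem 5.** *Let $\alpha\ne0$, let Assumptions 1–3 hold, and suppose $nh^{2s+d}\le(\log n)^{-4}$. Uniformly over $\rho\in\mathcal P(b)$ with $\|\nabla\Pi_\rho f\|_\infty\ge1/b$,*
$$\Big|\mathbb P\big(|\hat g(x)-g(x)|\le\hat c\ \text{ for all }x\in M\big)-(1-\vartheta)\Big|\le C(\log n)^{-1/2},$$
*and $\hat c\le C\omega_n\sqrt{\log n}$ with probability $1-O(n^{-5})$.*

**Remark.** For $h=(n\log^4n)^{-1/(2s+d)}$, the half-width is at most a constant times
$$(\log n/n)^{\frac{s+1}{2s+d}}(\log n)^{\frac{5(d-2)}{2(2s+d)}}.$$
This is the optimal uniform rate of Section 3 multiplied by a power of $\log n$.

### 4.3 Sketch of proof

Theorem 4 reduces $\hat g-g$ and $2(\hat g^*-\hat g)$ to sums of independent terms with the same covariance. Their maxima are then compared with the maximum of one Gaussian vector. This comparison needs a lower bound on the variance, which is not evident because the weights $c_l$ have both signs. We derive it from a Cramér–Rao type argument: an estimator with small bias must respond to every perturbation of $\rho$ that moves the target. Appendix C gives the details.

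## 5 Discussions and Conclusion

Graph Laplacians, after extrapolation in the bandwidth, estimate eigenspaces on an unknown smooth manifold at the minimax rate for a known manifold. They also support uniform inference at nearly that precision. The following points are not settled here.

1. Chaubet and Divol also ask about the minimax rate for eigenvalues. We do not address that question, the endpoint $s=2$, or dimensions $d\le2$.
2. The bandwidth depends on $s$, and we give no adaptive choice.
3. Our constants depend on $M$. We have not determined how much smoothness of $M$ is needed.

## Appendix A. Proofs of Theorems 1 and 4

Let $\Gamma$ be the positively oriented circle with diameter $I$. For $z\in\Gamma$, write $L_h=L_{h,P}$, $R=(L-z)^{-1}$ and $R_h=(L_h-z)^{-1}$. Then $\Pi=-\frac1{2\pi i}\oint_\Gamma R\,dz$, and similarly for the other projectors. The symbols $p,\sigma,m,Q$ without subscripts refer to $\mu=P$. Functions may be complex-valued, and all bounds are uniform in $z\in\Gamma$ and small $h$.

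Fix $\gamma\in(0,\frac12]$ with
$$2+2\gamma<s,\qquad s+1+\gamma<2k .$$
The standard facts (F1)–(F5) and the smoothing operators $S_h$ are recalled in Appendix D.

### A.1 Bias term

**Theorem A.1.** *For small $h$, the operator $L_h-z$ is invertible on $C(M)$. For $r\in C(M)$ and $|f|_{s-1}\le1$:*

*(a)* $\|R_hr\|_\infty\le C\big(h^2\|r\|_\infty+h^{-\gamma}|r|_{-2-\gamma}\big)$;

*(b)* $\|R_hr-Rr\|_\infty\le Ch^{1/2}\|r\|_\infty$;

*(c)* $\|R_hf-Rf\|_\infty\le Ch^2$ *and* $\big\|\sum_lc_lR_{lh}f-Rf\big\|_\infty\le Ch^{s+1}$.

We use two lemmas, which are proved after the theorem.

**Lemma A.2 (Expansion in the bandwidth).** *There are linear operators $L^{(0)}=L,L^{(1)},\dots$, independent of $h$, with the following property. If $a\le s+1$ and $0\le\theta<a+s-2$, then*
$$\Big|L_hf-\sum_{2j\le\theta}h^{2j}L^{(j)}f\Big|_{a-2-\theta}\le Ch^\theta|f|_a,\qquad |L^{(j)}f|_{a-2-2j}\le C|f|_a\quad(2j\le\theta).$$

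**Lemma A.3 (Elliptic estimate).** *For $t\in[-2-\gamma,s-1]$, the map $L-z:\mathscr C^{t+2}\to\mathscr C^t$ is invertible and $|Rf|_{t+2}\le C|f|_t$. Moreover $\dim E\le C$, and $|u|_{s+1}\le C\|u\|_2$ for $u\in E$.*

*Proof of Theorem A.1.* **(a)** Let $e\in C(M)$ be nonzero and $r=(L_h-z)e$. After multiplying by a scalar, assume $e(x_0)=\|e\|_\infty=1$. Lemma A.3, followed by Lemma A.2 with $a=0$ and $\theta=\gamma$, gives
$$|e|_{-\gamma}\le C|r|_{-2-\gamma}+C|(L_h-L)e|_{-2-\gamma}\le C|r|_{-2-\gamma}+Ch^\gamma.\tag{5}$$

Put $\epsilon=\|e-Qe\|_\infty\le h^2(\|r\|_\infty+|z|)$ and $v=1-\operatorname{Re}e\ge0$. Since $Q$ is a Markov operator and $v(x_0)=0$, we have $Q^Nv(x_0)\le N\epsilon$ for all $N$.

The kernel of $Q$ is at least $ch^{-d}$ on pairs at distance at most $ch$. Fix $\kappa\geq1$. Chaining along geodesics gives $N=N(\kappa)$ such that the kernel of $Q^N$ at $x_0$ is at least $c_\kappa h^{-d}$ on the ball $B(x_0,\kappa h)$. Let $\chi\ge0$ be a bump on this ball as in (F5), with integral one. Then $\int v\chi\le C_\kappa\epsilon$. By (F5) and (5),
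$$1\le\Big|\int e\chi\Big|+C_\kappa\epsilon\le C(\kappa h)^{-\gamma}|r|_{-2-\gamma}+C\kappa^{-\gamma}+C_\kappa h^2(\|r\|_\infty+|z|).$$
Choose $\kappa$ so that $C\kappa^{-\gamma}\le\frac14$, and then $h$ so small that $C_\kappa h^2|z|\le\frac14$. This proves the estimate, and with it injectivity. Since $Q$ is compact on $C(M)$, the Fredholm alternative gives invertibility.

**(b)** Let $\|r\|_\infty\le1$ and $v=Rr$. Then $|v|_2\le C$ and $v-R_hr=R_h(L_h-L)v$. Lemma A.2 with $a=2$, $\theta=1$ gives $|(L_h-L)v|_{-1}\le Ch$. Also $\|(L_h-L)v\|_\infty\le C/h$, because $v$ is Lipschitz and $Lv=r+zv$. Part (a) now gives the bound $Ch^{1-\gamma}$.

**(c)** For integers $j\geq0$ with $2j\le s+1+\gamma$, put $a_j=s+1-2j$ and define
$$u_0=Rf,\qquad u_j=-R\sum_{i=1}^jL^{(i)}u_{j-i}.$$
Since $a_j\ge-\gamma$, Lemmas A.2 and A.3 give $|u_j|_{a_j}\le C$ by induction. For $\tau\in[h,kh]$, set
$$U_\tau=\sum_j\tau^{2j}S_hu_j,\qquad r=(L_\tau-z)U_\tau-f.$$
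The smoothing scale is $h$ for every $\tau$.

Take $t\in\{-2-\gamma,\gamma\}$. Put $\theta_t=s-1-t$ and $V=\sum_{2j\le\theta_t}\tau^{2j}u_j$. Apply Lemma A.2 to $u_j$ with $a=a_j$ and $\theta=\theta_t-2j$, which is allowed because $t>-s$. The recursion cancels all terms of the expansion except $f$, so
$$|(L_\tau-z)V-f|_t\le Ch^{\theta_t}.$$
Next apply (F3) to $S_hu_j-u_j$ when $2j\le\theta_t$, and to $S_hu_j$ otherwise. This gives $|U_\tau-V|_{t+2}\le Ch^{\theta_t}$. By Lemma A.2 with $\theta=0$, the map $L_\tau:\mathscr C^{t+2}\to\mathscr C^t$ is uniformly bounded. Therefore
$$|r|_{-2-\gamma}\le Ch^{s+1+\gamma},\qquad |r|_\gamma\le Ch^{s-1-\gamma}.$$
Writing $r=S_hr+(r-S_hr)$, we obtain $\|r\|_\infty\le Ch^{s-1}$ from (F3). Part (a) yields
$$\|R_\tau f-U_\tau\|_\infty\le Ch^{s+1}.$$

All indices satisfy $j<k$. Hence (2) gives $\sum_lc_lU_{lh}=S_hu_0$, and $\|S_hu_0-u_0\|_\infty\le Ch^{s+1}$. This proves the second claim. The first follows from $\|S_hu_1\|_\infty\le C$ and, for $j\ge2$, $h^{2j}\|S_hu_j\|_\infty\le Ch^3|u_j|_{3-2j}\le Ch^3$. ∎

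*Proof of Lemma A.2.* For $-s<a\le s$, let $\mathcal T^a$ be the set of families $F(h)$, $0<|h|\le h_0$, with coefficients $F_j\in\mathscr C^{a-j}$ for $0\le j<a+s$, such that
$$|F(h)-F^{[\theta]}(h)|_{a-\theta}\le C_\theta|h|^\theta\quad\text{for all }0\le\theta<a+s,\qquad F^{[\theta]}(h)=\sum_{j\le\theta}h^jF_j .$$
The coefficients are unique, and membership can be checked in charts after multiplying by cutoffs. Smooth functions of $(x,h)$ belong to $\mathcal T^s$. We record three closure properties, each with uniform constants.

*Products.* If $F\in\mathcal T^a$ and $G\in\mathcal T^s$, then $FG\in\mathcal T^a$. Indeed,
$$FG-\sum_{i+j\le\theta}h^{i+j}F_iG_j=(F-F^{[\theta]})G+\sum_{i\le\theta}h^iF_i\,(G-G^{[\theta-i]}).$$
In each product, the two regularity indices sum to $a+s-\theta>0$ and both are at least $a-\theta$. So (F1) applies.

*Translations.* In a chart, $F(h)(\cdot+hv)\in\mathcal T^a$ uniformly for bounded $v$. To see this, apply (F4) to each $F_i$ with order $\theta-i$.

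*Powers.* If $F\in\mathcal T^s$ and $F_0\ge c$, then every real power of $F$ is in $\mathcal T^s$, after decreasing $h_0$. Write $F=F_0(1+\epsilon)$, so that $\epsilon\in\mathcal T^s$ and $\|\epsilon\|_\infty\le C|h|$. Expand the power of $1+\epsilon$ as a polynomial in $\epsilon$ plus a remainder of order $N\geq2s+1$. The polynomial lies in $\mathcal T^s$. By the second part of (F1), the remainder is $O(|h|^{N-1})$ in $\mathscr C^s$.

Let $\iota$ be a local parametrization of $M$ with volume density $J$. In these coordinates,
$$K_hg(x)=\int A(x,v,h)\,g(x+hv)\,dv,\qquad A(x,v,h)=\eta\Big(\frac{|\iota(x+hv)-\iota(x)|^2}{h^2}\Big)J(x+hv).\tag{6}$$
The function $A$ is smooth, including at $h=0$, and has bounded support in $v$. It satisfies $A(x,-v,-h)=A(x,v,h)$ and $\int A(x,v,0)dv=1$. Thus (6) extends $K_h$ evenly to negative $h$.

By the closure properties, $p$, $\sigma$, $m$ and $1/m$ are even elements of $\mathcal T^s$. For $f\in\mathscr C^a$,
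$$hL_hf(x)=-\frac1{m(x)}\int\!\!\int_0^1A(x,v,h)\,(v\cdot\partial f)(x+\lambda hv)\,\sigma(x+hv)\,d\lambda\,dv .$$
The right side is an odd element of $\mathcal T^{a-1}$, with constants proportional to $|f|_a$. Its coefficients of even order therefore vanish. Expanding to order $\theta+1$ and dividing by $h$ gives both inequalities.

It remains to identify $L^{(0)}$. By (6), $K_hg=g+h^2K^{(1)}g+o(h^2)$ uniformly on compact subsets of $C^2(M)$. It is classical that $K^{(1)}=\Delta+V$ for a smooth function $V$ (Coifman and Lafon, 2006). Also $\sigma\to\sigma_0=\rho^{\alpha/2}$ in $C^2$. Hence for smooth $f$,
$$L_hf=\frac{fK_h\sigma-K_h(f\sigma)}{h^2m}\longrightarrow\frac{f\Delta\sigma_0-\Delta(f\sigma_0)}{\sigma_0}=Lf .$$
The identity extends to $\mathscr C^a$ by continuity in a slightly weaker norm. ∎

*Proof of Lemma A.3.* Write $L-z=(1-\Delta)-B$, where $Bv=\alpha\nabla\log\rho\cdot\nabla v+(1+z)v$. Since $s+t-\gamma>0$, (F1) gives $|Bv|_t\le C|v|_{t+2-\gamma}$. By (F2), $L-z$ is Fredholm of index zero and
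$$|v|_{t+2}\le C|(L-z)v|_t+C|v|_{t+2-\gamma}.\tag{7}$$
Iterating $v=(1-\Delta)^{-1}Bv$ shows that an element of the kernel lies in $\mathscr C^{s+1}$. It is then an eigenfunction or zero, so it is zero.

Suppose the inverse were not uniformly bounded. Then there would be $\rho_j,z_j,v_j$ with $|v_j|_{t+2}=1$ and $|(L_{\rho_j}-z_j)v_j|_t\to0$. Along a subsequence, $z_j\to z$, $v_j\to v$ in $\mathscr C^{t+2-\gamma}$, and $\rho_j\to\rho$ in every $\mathscr C^{s'}$ with $s'<s$. By (7), $v\ne0$, while $(L_\rho-z)v=0$. The min–max principle shows that the endpoints of $I$ remain separated from the spectrum of $L_\rho$. This is a contradiction.

Elements of $E$ lie in $\mathscr C^{s+1}$ by elliptic regularity. From $u=\Pi u$ and interpolation,
$$|u|_{s+1}\le C|u|_{s-1}\le\tfrac12|u|_{s+1}+C\|u\|_2 .$$
The resulting inequality $\|u\|_\infty\le C\|u\|_2$ on $E$ bounds $\dim E$. ∎

### A.2 Variance term

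Let $\mathcal B$ be $C^{d+1}(M)$ with the norm $\|g\|_{\mathcal B}=\sum_{j\le d+1}h^j\|\nabla^jg\|_\infty$. For a finite signed measure $\xi$, define
$$[\xi]=\sup\big\{h^{-d}|\xi(g)|:\ \|g\|_{\mathcal B}\le1,\ g\text{ supported in a ball of radius }h\big\}.$$
By a partition of unity, using radius $Ch$ changes this only by a constant factor. The Leibniz rule gives
$$[g\xi]\le C\|g\|_{\mathcal B}[\xi],\qquad \|K_h\xi\|_{\mathcal B}\le C[\xi],\qquad [g\,dx]\le C\|g\|_\infty.\tag{8}$$
If $\mu\geq0$, $[\mu]\le C$ and $p_\mu\ge c$, then $Q_\mu:C(M)\to\mathcal B$ is uniformly bounded. Whenever the resolvent $R_\mu=(L_{h,\mu}-z)^{-1}$ exists,
$$(1-h^2z)R_\mu=h^2+Q_\mu R_\mu=h^2+R_\mu Q_\mu.\tag{9}$$
By Theorem A.1(b) and (9), $R_h$ is uniformly bounded on both $C(M)$ and $\mathcal B$.

Fix $f$ with $|f|_{s+1}\le1$ and put $\bar f=S_hf$. By (F3),
$$|\bar f|_{s+1}+\|\bar f\|_{\mathcal B}\le C,\qquad \|f-\bar f\|_\infty\le Ch^{s+1}.$$
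Everything below also holds at bandwidth $lh$, $l\le k$, with the same $\bar f$, since the corresponding norms are equivalent.

Let $u=R_h\bar f$. We claim that
$$\|L_hu\|_{\mathcal B}\le C,\qquad h^j\|\nabla^ju\|_\infty\le Ch\ \ (1\le j\le d+1),\qquad \|K_hu-uK_h1\|_\infty\le Ch^2.\tag{10}$$
The first bound follows from $L_hu=\bar f+zu$. By Theorem A.1(c), $u$ is uniformly within $Ch^2$ of a function bounded in $C^2$. Together with (6), this gives the third bound. It also shows that $u$ oscillates by $O(h)$ on balls of radius $Ch$. Differentiating $(1-h^2z)u=h^2\bar f+Qu$ and using $Q1=1$ gives the second bound.

Define the linear maps
$$\mathsf T\xi=p^\beta\xi+\beta p^{\beta-1}(K_h\xi)P,\qquad \mathsf D\xi(x)=\int w_h(x,y)\Big\{\frac{u(x)-u(y)}{h^2}-L_hu(x)\Big\}\xi(dy),$$
$$\phi_z[\xi]=-R_h\big(m^{-1}\mathsf D\mathsf T\xi\big).$$
By (8) and (10), $[\mathsf T\xi]\le C[\xi]$ and $\|\mathsf D\xi\|_{\mathcal B}\le Ch^{-1}[\xi]$. Hence (9) gives
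$$\|\phi_z[\xi]\|_{\mathcal B}\le C\big(h[\xi]+\|\phi_z[\xi]\|_\infty\big)\le Ch^{-1}[\xi].\tag{11}$$
Also $\mathsf D\sigma=0$ and $\mathsf TP=(1+\beta)\sigma$, so $\phi_z[P]=0$.

**Theorem A.4 (Linearization).** *There is $c>0$ such that the following holds for every positive measure $\mu=P+\nu$ with $[\nu]\le ch^2$. The resolvent $R_\mu$ exists and is uniformly bounded on $C(M)$, the projector $\Pi_{h,\mu}$ has rank $\dim E$, and*
$$\|R_\mu\bar f-R_h\bar f-\phi_z[\nu]\|_\infty\le C\big(h^{-1}[\nu]^2+h^{-2}[\nu]\,\|\phi_z[\nu]\|_\infty\big).$$

*Proof.* We have $p\ge c$ and $\|p\|_{\mathcal B}\le C$. Taylor expansion in $\mathcal B$ gives $p_\mu^\beta=p^\beta+\beta p^{\beta-1}K_h\nu+O([\nu]^2)$. By (8),
$$[\sigma_\mu-\sigma-\mathsf T\nu]\le C[\nu]^2,\qquad \|m_\mu-m\|_{\mathcal B}\le C[\nu],\qquad \|L_{h,\mu}-L_h\|_{\mathcal B\to\mathcal B}\le Ch^{-2}[\nu].$$
For small $c$, a Neumann series shows that the resolvents along the segment from $L_h$ to $L_{h,\mu}$ are uniformly bounded on $\mathcal B$. The last expression in (9) extends $R_\mu$ boundedly to $C(M)$.

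The rank of the projector is constant along the segment. It is the same on $\mathcal B$ and on $C(M)$, because eigenfunctions lie in $\mathcal B$. By Theorem A.1(b), $\|\Pi_{h,P}-\Pi\|<1$ on $C(M)$, so this rank is $\dim E$.

The exact identity $(L_{h,\mu}-L_h)u=\mathsf D(\sigma_\mu-\sigma)/m_\mu$ gives
$$\|(L_{h,\mu}-L_h)u-m^{-1}\mathsf D\mathsf T\nu\|_\infty\le Ch^{-1}[\nu]^2 .$$
Finally,
$$(L_{h,\mu}-z)(u+\phi_z[\nu])-\bar f=\big\{(L_{h,\mu}-L_h)u-m^{-1}\mathsf D\mathsf T\nu\big\}+(L_{h,\mu}-L_h)\phi_z[\nu].$$
Bound the last term using (11), and apply $R_\mu$. ∎

**Lemma A.5 (Embedding bound).** *For $\xi\in L^2(dx)$, we have $\|\phi_z[\xi]\|_\infty\le Ch^{1-d/2}\|\xi\|_2$.*

*Proof.* Let $\|\xi\|_2=1$, $\xi'=\mathsf T\xi$ and $r=\mathsf D\xi'/m$. Then $\|\xi'\|_2\le C$, and the Cauchy–Schwarz inequality gives $\|r\|_\infty\le Ch^{-1-d/2}$.

For $g\in H^1(M)$, we have $\int g\,\mathsf D\xi'=\int\xi'G$, where
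$$G(y)=\int w_h(x,y)\frac{(u(x)-u(y))(g(x)-g(y))}{h^2}dx+g(y)\frac{(K_hu-uK_h1)(y)}{h^2}-K_h(gL_hu)(y).$$
By (10) and the inequality $\iint w_h|g(x)-g(y)|^2\le Ch^2\|g\|_{H^1}^2$, we get $\|G\|_2\le C\|g\|_{H^1}$. Since $1/m$ is uniformly Lipschitz, $\|r\|_{H^{-1}}\le C$. Thus $|r|_{-1-d/2}\le C$ by (F2).

Because $d\geq3$, we have $-1-d/2\le-2-\gamma$. So (F3) gives
$$|r|_{-2-\gamma}\le|S_hr|_{-2-\gamma}+|r-S_hr|_{-2-\gamma}\le Ch^{1-d/2+\gamma}.$$
Now apply Theorem A.1(a). ∎

Put $\psi_z(x,y)=\phi_z[\delta_y](x)$, so that $\phi_z[\xi](x)=\int\psi_z(x,y)\xi(dy)$. From $\phi_z[P]=0$, Lemma A.5 by duality, and (11), we obtain
$$\int\psi_z(x,\cdot)dP=0,\qquad \int|\psi_z(x,\cdot)|^2dP\le Ch^{2-d},\qquad \|\psi_z(\cdot,y)\|_{\mathcal B}\le Ch^{-1-d}.\tag{12}$$

**Lemma A.6 (Concentration).** *Let $\nu=\mu_n-P$, with $\mu_n$ as in Theorem 4. With probability $1-O(n^{-10})$,*
$$[\nu]\le C\sqrt{\frac{\log n}{nh^d}},\qquad \oint_\Gamma\|\phi_z[\nu]\|_\infty|dz|\le C\omega_n\sqrt{\log n}.$$

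*Proof.* Choose $O(h^{-d})$ coordinate cubes of side $Ch$ such that every ball of radius $h$ lies in the interior of one of them. Expand a test function for $[\nu]$ in the Fourier basis $(e_j)$ of such a cube $\mathsf C$. Its coefficients are $O((1+|j|)^{-d-1})$, hence summable.

Bernstein's inequality and a union bound give $|\nu(1_{\mathsf C}e_j)|\le C\sqrt{h^d\log n/n}$ for all cubes and all $|j|\le n^2$, with the stated probability. The remaining frequencies contribute $O(n^{-2})$. This proves the first bound.

Let $q=\log n$. By (12), Bernstein's moment inequality and Assumption 3,
$$\big(\mathbb E|\phi_z[\nu](x)|^q\big)^{1/q}\le C\big(\omega_n\sqrt q+qh^{-1-d}/n\big)\le C\omega_n\sqrt{\log n}.$$
By (12), $\phi_z[\nu]$ has Lipschitz constant at most $Cn$. Passing to an $n^{-3}$-net of $M$ multiplies the moment bound by at most $(Cn^{3d})^{1/q}=O(1)$. Minkowski's inequality over $\Gamma$ and Markov's inequality give the second bound. ∎

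### A.3 Proof of Theorem 4

Let $\psi_{z,l}$ be the kernel in (12) at bandwidth $lh$, and define
$$\Psi=-\frac1{2\pi i}\sum_lc_l\oint_\Gamma\psi_{z,l}\,dz .$$
It is real for real $f$, and (12) implies (3).

Work on the event of Lemma A.6 for all $k$ bandwidths. Assumption 3 gives $[\nu]=o(h^2)$. Integrating Theorem A.4 over $\Gamma$ yields
$$\|\widehat\Pi_{\mu_n}\bar f-\widehat\Pi_P\bar f-\Phi_n\|_\infty\le C\frac{\log n}{nh^{d+1}}.$$
Integrating Theorem A.1(c) gives $\|\widehat\Pi_P\bar f-\Pi\bar f\|_\infty\le Ch^{s+1}$. All the projectors are uniformly bounded on $C(M)$, so replacing $\bar f$ by $f$ costs $Ch^{s+1}$. The second bound in (4) follows from (11) and Lemma A.6. ∎

### A.4 Proof of Theorem 1

Let $e_1,\dots,e_N$ be an orthonormal basis of $E$ in $L^2(\rho^\alpha dx)$. For $q\le\infty$, put $\|g\|_*=\|g\|_q+\|g\|_{L^q(P_n)}$. Work on the event where Theorem 4 and Lemma A.6 hold for each $e_i$ (suitably scaled) with $W\equiv1$, and where
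$$\int e_ie_j\rho^{\alpha-1}dP_n=\delta_{ij}+o(1).$$
By Hoeffding's inequality, this event has probability $1-O(n^{-10})$. Its complement is negligible because gaps are at most one. On the event, all the $L^q(dx)$ and $L^q(P_n)$ norms are uniformly equivalent on $E$.

Write $\Pi_l=\Pi_{lh,P_n}$. Theorems A.1 and A.4 show that $\Pi_l$ has rank $N$ and that $v_i=\Pi_le_i=e_i+o(1)$ uniformly on $M$. Its symmetrizing measure is $\pi_l=(\rho^{\alpha-1}+o(1))P_n$. Therefore
$$\Pi_lg=\sum_{i,j}v_i(G^{-1})_{ij}\int gv_j\,d\pi_l,\qquad G_{ij}=\int v_iv_j\,d\pi_l=\delta_{ij}+o(1).$$
As maps from $L^1(P_n)$ to $C(M)$, the $\Pi_l$ are thus uniformly bounded and differ from each other by $o(1)$. Since $\sum_l c_l=1$, we also have $\widehat\Pi-\Pi_1=o(1)$.

On the circle $|\zeta-1|=\frac12$, the operator $(\zeta-\Pi_1)^{-1}=\Pi_1/(\zeta-1)+(1-\Pi_1)/\zeta$ is bounded in $\|\cdot\|_*$. By a Neumann series, so is $(\zeta-\widehat\Pi)^{-1}$. The associated Riesz projector $\widehat{\mathsf P}$ has range $\widehat E$ and rank $N$. Moreover,
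$$e_i-\widehat{\mathsf P}e_i=\frac1{2\pi i}\oint_{|\zeta-1|=1/2}\frac{(\zeta-\widehat\Pi)^{-1}(e_i-\widehat\Pi e_i)}{\zeta-1}\,d\zeta .$$
Put $\epsilon=\sum_i\|e_i-\widehat\Pi e_i\|_*$. For either norm in the theorem, it follows that $\|v-\widehat{\mathsf P}v\|\le C\epsilon\|v\|$ for all $v\in E$. If $C\epsilon\le\frac12$, then $\widehat{\mathsf P}$ maps $E$ onto $\widehat E$, and the gap is at most $2C\epsilon$. If $C\epsilon>\frac12$, this bound is trivial.

For $q=\infty$, (4) finishes the proof. For $q<\infty$, (3) and Bernstein's moment inequality give $\mathbb E|\Phi_n(x)|^q\le C\omega_n^q$ for each fixed $x$. The same bound holds for $\Phi_n(x_1)$: condition on $x_1$, and note that the diagonal term is at most $Ch^{-1-d}/n\le C\omega_n$. Hence $\mathbb E\|\Phi_n\|_*\le C\omega_n$, and (4) gives the result. ∎

## Appendix B. Proof of Theorem 3

Let $\alpha\ne0$, $\rho_0\in\mathcal P(b)$ and $|f|_{s+1}\le C$. Suppose that $g_0=\Pi_{\rho_0}f$ satisfies $\|\nabla g_0\|_\infty\ge c$. Since $|g_0|_{s+1}\le C$, there is a coordinate ball of fixed radius on which $|\nabla g_0|\ge c/2$. For small $\ell$, place in it $N_\ell\asymp\ell^{-d}$ disjoint coordinate balls $B_i$ of radius $\ell$, with centers $y_i$.

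Fix a nonzero smooth $\zeta$ supported in the open unit ball, with $\int\zeta=0$. For $\mathbf a\in\{0,1\}^{N_\ell}$, set
$$\rho_{\mathbf a}(x)=\rho_0(x)+\epsilon\ell^s\sum_ia_i\,J(x)^{-1}\zeta\big((x-y_i)/\ell\big).$$
These are probability densities, and $|\rho_{\mathbf a}-\rho_0|_t\le C\epsilon\ell^{s-t}$ for $0<t\le s$. By the min–max principle, they lie in $\mathcal P(2b)$ when $\epsilon$ and $\ell$ are small. We use $\mathbf a$ as a subscript for objects associated with $\rho_{\mathbf a}$.

**Lemma B.1.** *Let $f'$ be either $f$ or $\Pi_{\mathbf a}f$. If $a_i\ne a_i'$ and $\ell$ is small enough in terms of $\epsilon$, then*
$$\int_{B_i}|\Pi_{\mathbf a}f'-\Pi_{\mathbf a'}f'|\,dx\ge c\,\epsilon\,\ell^{s+1+d}.$$

*Proof.* Put $g=\Pi_{\mathbf a}f'=\Pi_{\mathbf a}f$, $g'=\Pi_{\mathbf a'}f'$ and $V=\log(\rho_{\mathbf a}/\rho_{\mathbf a'})$. Then $|V|_{1/2}\le C\ell^{s-1/2}$, and the resolvents satisfy
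$$(R_{\mathbf a}-R_{\mathbf a'})f'=\alpha R_{\mathbf a'}(\nabla V\cdot\nabla R_{\mathbf a}f').$$
By (F1) and Lemma A.3, the right side is $O(\ell^{s-1/2})$ in $\mathscr C^{3/2}$. Integrate over $\Gamma$ against $1$ and against $z$, and argue in the same way for the pair $\rho_{\mathbf a},\rho_0$. This gives
$$|g-g'|_{3/2}+|L_{\mathbf a}g-L_{\mathbf a'}g'|_{3/2}+|g-g_0|_{3/2}\le C\ell^{s-1/2}.$$
By (1), uniformly on $M$,
$$\Delta(g-g')=-\alpha\nabla V\cdot\nabla g+O(\ell^{s-1/2}).$$

Let $v_i$ be the coordinate vector of $\nabla g_0(y_i)$, and put $\chi(x)=(v_i\cdot\partial\zeta)((x-y_i)/\ell)$. On $B_i$,
$$\nabla V\cdot\nabla g=\pm\frac{\epsilon\ell^{s-1}}{(\rho_0J)(y_i)}\,\chi+O(\ell^s).$$
Since $\zeta$ is nonzero and compactly supported, $\int\chi^2\ge c\ell^d$. Multiplying the equation for $\Delta(g-g')$ by $\chi$ and integrating by parts gives
$$\Big|\int(g-g')\Delta\chi\Big|\ge c\epsilon\ell^{s-1+d}-C\ell^{s-1/2+d}.$$
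The lemma follows from $\|\Delta\chi\|_\infty\le C\ell^{-2}$. ∎

*Proof of Theorem 3.* Use the construction with $\rho_0\in\mathcal P(b/2)$ as in the statement and with $f$ a nonconstant eigenfunction in $E_{\rho_0}$. All $\rho_{\mathbf a}$ then lie in $\mathcal P(b)$.

The projector $\Pi_{\mathbf a'}$ has a bounded kernel, so it is bounded on each $L^q$. Hence, for $f'=\Pi_{\mathbf a}f$,
$$\|f'-\Pi_{\mathbf a'}f'\|_q\le C\,\Theta_q(E_{\mathbf a},E_{\mathbf a'}).$$
The gap satisfies $\Theta_q(E,E')\le3\max\{\Theta_q(E,F),\Theta_q(F,E')\}$, so the usual reduction from estimation to testing applies. Also,
$$\mathrm{KL}(P_{\mathbf a}^{\otimes n},P_0^{\otimes n})\le Cn\epsilon^2\ell^{2s+d}\sum_ia_i .$$

For $q<\infty$, take $\ell=n^{-1/(2s+d)}$. The Varshamov–Gilbert lemma provides $2^{N_\ell/8}$ vectors at pairwise Hamming distance at least $N_\ell/8$. By Lemma B.1, their eigenspaces are separated by $c\epsilon\ell^{s+1}$. The divergences are at most $C\epsilon^2N_\ell$.

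For $q=\infty$, take $\ell=(\log n/n)^{1/(2s+d)}$ and the $N_\ell$ vectors with exactly one nonzero entry. The separation is again $c\epsilon\ell^{s+1}$, and the divergences are at most $C\epsilon^2\log N_\ell$.

In both cases, Fano's inequality with a small fixed $\epsilon$ gives the bound (Tsybakov, 2009, Chapter 2). ∎

## Appendix C. Proof of Theorem 5

By scaling, assume $|f|_{s+1}\le1$, and let $\Psi$ be as in Theorem 4.

### C.1 A lower bound on the variance

**Lemma C.1.** *There is $x^\circ\in M$ with $\int\Psi(x^\circ,\cdot)^2dP\ge ch^{2-d}$.*

*Proof.* Apply the construction of Appendix B with $\rho_0=\rho$, $\ell=\kappa h$ and a single bump $\xi$. Write $P'=(\rho+\xi)dx$. Lemma B.1 gives
$$\|\Pi_{\rho+\xi}f-\Pi_\rho f\|_\infty\ge c(\kappa h)^{s+1},$$
with $c$ independent of $\kappa$. Theorem A.1 applies to both densities, with constants for $\mathcal P(2b)$. Therefore
$$\|\widehat\Pi_{P'}\bar f-\widehat\Pi_P\bar f\|_\infty\ge(c\kappa^{s+1}-C)h^{s+1}.$$
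Fix $\kappa$ so that the right side is at least $2h^{s+1}$.

We have $[\xi]\le Ch^s$ and $\|\xi\|_2\le Ch^{s+d/2}$. Theorem A.4 and Lemma A.5 give
$$\Big\|\widehat\Pi_{P'}\bar f-\widehat\Pi_P\bar f-\int\Psi(\cdot,y)\xi(y)dy\Big\|_\infty\le Ch^{2s-1}=o(h^{s+1}).$$
Hence $|\int\Psi(x^\circ,y)\xi(y)dy|\ge h^{s+1}$ for some $x^\circ$. The Cauchy–Schwarz inequality proves the lemma. ∎

### C.2 Gaussian approximation

Let $T=\|\hat g-g\|_\infty$, and define
$$Y_i(x)=h^{d/2-1}\Psi(x,x_i),\qquad S=n^{-1/2}\sum_iY_i,\qquad S^*=n^{-1/2}\sum_i\varepsilon_iY_i .$$
The $Y_i(x)$ are centered, have variance at most $C$, and are bounded by $B=Ch^{-2-d/2}$. Assumption 3 gives $B^2/n\le Cn^{-c_0}$.

*Discretization.* Let $\mathcal X$ be a deterministic $n^{-1}$-net of $M$ containing $x^\circ$, with $|\mathcal X|\le Cn^d$. With probability $1-O(n^{-10})$, the sample is a $C(\log n/n)^{1/d}$-net of $M$. This mesh is smaller than $h$ by a power of $n$.

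Apply Theorem 4 with $W_i=1$ and with $W_i=1+\varepsilon_i/2$. Its gradient bound lets us pass between $M$, $\mathcal X$ and the sample. Since $h^{s+1}/\omega_n\le(\log n)^{-2}$, with probability $1-O(n^{-10})$ we have
$$\Big|\frac T{\omega_n}-\max_{\mathcal X}|S|\Big|+\Big|\frac{T^*}{\omega_n}-\max_{\mathcal X}|S^*|\Big|\le C(\log n)^{-2}.\tag{13}$$

*Points of small variance.* Let $\mathcal X_1=\{x\in\mathcal X:\operatorname{Var}Y_1(x)\ge(\log n)^{-2}\}$. By Bernstein's inequality, with probability $1-O(n^{-10})$,
$$\max_{\mathcal X\setminus\mathcal X_1}(|S|+|S^*|)\le C(\log n)^{-1/2}.\tag{14}$$
Let $Z$ be the maximum absolute coordinate of a centered Gaussian vector with the covariance of $(Y_1(x))_{x\in\mathcal X_1}$. Lemma C.1 and (G3) give, for $t\in\mathbb R$ and $\epsilon>0$,
$$\mathbb P(Z\le\epsilon)\le C\epsilon,\qquad \mathbb P(|Z-t|\le\epsilon)\le C\epsilon(\log n)^{3/2}.\tag{15}$$

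*The remaining points.* Divide each $Y_i(x)$, $x\in\mathcal X_1$, by its standard deviation. The resulting variables are bounded by $B\log n$. By (G1), the Kolmogorov distance between $\max_{\mathcal X_1}|S|$ and $Z$ is at most $n^{-c}$.

By Bernstein's inequality, with probability $1-O(n^{-10})$ the empirical second-moment matrix of the standardized vectors is entrywise within $n^{-c}$ of their covariance matrix. On this event, apply (G1) conditionally on the sample, and then (G2). The conditional law of $\max_{\mathcal X_1}|S^*|$ is then also within $n^{-c}$ of the law of $Z$, after decreasing $c$.

*Conclusion.* By Markov's inequality, outside a set of samples of probability $O(n^{-5})$, the events (13) and (14) have conditional probability at least $1-n^{-5}$. Put $\epsilon_n=C(\log n)^{-1/2}$. Combining the preceding bounds with (15) gives
$$\sup_t|\mathbb P(T\le\omega_nt)-\mathbb P(Z\le t)|\le\epsilon_n,$$
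and, with probability $1-O(n^{-5})$,
$$\sup_t|\mathbb P(T^*\le\omega_nt\mid x_1,\dots,x_n)-\mathbb P(Z\le t)|\le\epsilon_n .$$
The distribution of $Z$ is continuous. On the last event, $\hat c/\omega_n$ therefore lies between the quantiles of $Z$ of orders $1-\vartheta-2\epsilon_n$ and $1-\vartheta+2\epsilon_n$. This gives $|\mathbb P(T\le\hat c)-(1-\vartheta)|\le C\epsilon_n$. The upper quantile is at most $C\sqrt{\log n}$ by a union bound, which proves the width claim. ∎

## Appendix D. Auxiliary Results

### D.1 Hölder–Zygmund spaces

The following facts are standard; see Bahouri, Chemin and Danchin (2011, Chapter 2) and Triebel (1992). They transfer to $M$ through a finite atlas.

**(F1)** If $t+t'>0$, then $|fg|_{\min(t,t')}\le C|f|_t|g|_{t'}$. For $t>0$, we have $|fg|_t\le C(\|f\|_\infty|g|_t+|f|_t\|g\|_\infty)$, and composition with a smooth function preserves bounded subsets of $\mathscr C^t$.

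**(F2)** There are continuous embeddings $L^\infty\subset\mathscr C^0$, $H^{-1}\subset\mathscr C^{-1-d/2}$, and $\mathscr C^t\subset C^j$ for $t>j$. The embedding $\mathscr C^t\subset\mathscr C^{t'}$ is compact for $t'<t$. The map $1-\Delta:\mathscr C^{t+2}\to\mathscr C^t$ is an isomorphism.

**(F3)** There are linear smoothing operators $S_h$ with
$$|S_hf|_{t'}\le Ch^{t-t'}|f|_t\quad(t'\ge t),\qquad |f-S_hf|_{t'}\le Ch^{t-t'}|f|_t\quad(t'\le t).$$
When $t'=0\ne t$, the left sides may be replaced by supremum norms.

**(F4)** On $\mathbb R^d$, for $\theta\ge0$,
$$\Big|f(\cdot+v)-\sum_{j\le\theta}\frac{(v\cdot\partial)^jf}{j!}\Big|_{t-\theta}\le C|v|^\theta|f|_t .$$

**(F5)** If $\chi$ is supported in a ball of radius $r\le1$ and $\|\nabla^j\chi\|_\infty\le C_jr^{-d-j}$ for all $j$, then $|\int f\chi|\le Cr^{-\gamma}|f|_{-\gamma}$.

### D.2 Concentration and Gaussian approximation

We use Bernstein's inequality in its usual form and in moment form. For i.i.d. centered variables with variance at most $\varsigma^2$ and absolute value at most $B$, the $L^q$ norm of their average is at most $C(\varsigma\sqrt{q/n}+Bq/n)$.

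In the next three statements, vectors lie in $\mathbb R^N$ with $N\ge3$; smaller $N$ is covered by repeating coordinates.

**(G1)** (Chernozhukov, Chetverikov and Kato, 2017, Proposition 2.1.) Let $X_1,\dots,X_n$ be independent and centered, with $|X_{ij}|\le B$ and $\frac12\le n^{-1}\sum_i\mathbb EX_{ij}^2\le2$ for all $j$. Uniformly over rectangles, the probabilities for $n^{-1/2}\sum_iX_i$ and for the centered Gaussian vector with the same covariance differ by at most $C(B^2\log^7(Nn)/n)^{1/6}$.

**(G2)** (Chernozhukov, Chetverikov, Kato and Koike, 2022, Proposition 2.1.) Suppose two centered Gaussian vectors have covariance matrices differing entrywise by at most $\epsilon$, and one has unit variances. Their probabilities on rectangles differ by at most $C\epsilon^{1/2}\log N$.

**(G3)** (Nazarov's inequality; Chernozhukov, Chetverikov and Kato, 2017, Lemma A.1.) If a centered Gaussian vector $G$ has all variances at least $\varsigma^2$, then $\mathbb P(|\max_j|G_j|-t|\le\epsilon)\le C\epsilon\varsigma^{-1}\sqrt{\log N}$ for all $t$.
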